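\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ZeroExt}[1]{\ensuremath{{\tt 0\mbox{-}Ext}[{#1}]}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}\quad}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\cost}{cost}
\setlist[itemize]{noitemsep,topsep=2pt}

\begin{document}

\title{\Large\bf Generalized minimum $0$-extension problem and random midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(V,\mu)$ be a finite metric space and let $F$ be a set of pairs of its points. In the problem $\ZeroExt{\mu,F}$ one places $n$ facilities in $V$, paying for their distances to each other, to the points of $V$, and to the pairs in $F$. Dvorak and Kolmogorov, extending results of Karzanov and Hirai, proved that the problem is polynomially solvable if the graph of $\mu$ is \emph{$F$-orientable modular}, and NP-hard otherwise. Their algorithm rests on a theory of discrete convex functions on modular graphs.

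We give a short proof of this classification from first principles. An admissible orientation defines a height function on $V$. Maximizing a random linear combination of height and distance over the interval between two points gives a random midpoint, and we show that this operation does not increase the expected cost. It follows by an extremal argument that the basic linear programming relaxation has an integral optimum. Hardness is obtained by a single reduction from Max-Cut, which also covers non-modular metrics.
\end{abstract}

\section{Introduction}

Let $\mu$ be a rational-valued metric on a finite set $V$, and let $F\subseteq\binom V2$. For $U\subseteq V$ write $\mu(x,U)=\min_{u\in U}\mu(x,u)$. The \emph{generalized minimum $0$-extension problem} $\ZeroExt{\mu,F}$ asks for a labeling $x\in V^n$ minimizing
\begin{equation}\label{eq:f}
f(x)=\sum_{i\in[n]}f_i(x_i)+\sum_{1\le i<j\le n}c_{ij}\,\mu(x_i,x_j),
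\end{equation}
where each unary term has the form
\begin{equation}\label{eq:unary}
f_i(x_i)=\sum_{v\in V}c_{vi}\,\mu(x_i,v)+\sum_{U\in F}c_{Ui}\,\mu(x_i,U).
\end{equation}
The input consists of $n$ and the nonnegative rational weights $c_{ij},c_{vi},c_{Ui}$. For $F=\varnothing$ this is Karzanov's minimum $0$-extension problem~\cite{Kar98}, also called the multifacility location problem.

\subsection{Complexity classifications}

The \emph{interval} between $x,y\in V$ is $I(x,y)=\{u\in V\mid \mu(x,u)+\mu(u,y)=\mu(x,y)\}$. Let $H=H_\mu$ be the graph on $V$ in which distinct points $x,y$ are adjacent when $I(x,y)=\{x,y\}$; the edge $xy$ has length $\mu(x,y)$. A \emph{median} of $x,y,z$ is a point of $I(x,y)\cap I(y,z)\cap I(x,z)$. Both $\mu$ and $H$ are called \emph{modular} if every triple has a median.

An orientation $\to$ of the edges of $H$ and of the pairs in $F$ is \emph{admissible for $(H,F)$} if
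\begin{itemize}
\item on every 4-cycle $(a,b,c,d)$ of $H$, $a\to b$ implies $d\to c$;
\item for every $\{a,b\}\in F$ with $a\to b$, every shortest $a$-$b$ path in $H$ is directed from $a$ to $b$.
\end{itemize}
The graph $H$ is \emph{$F$-orientable modular} if it is modular and such an orientation exists. The subject of this paper is the following theorem.

\begin{theorem}[\cite{DK}]\label{th:main}
Problem $\ZeroExt{\mu,F}$ is solvable in polynomial time when $H_\mu$ is $F$-orientable modular, and is NP-hard in all other cases.
\end{theorem}

For $F=\varnothing$, hardness is due to Karzanov~\cite{Kar98,Kar04} and tractability to Hirai~\cite{Hir16}.

\subsection{Discrete convex analysis and earlier proofs}

Hirai's proof~\cite{Hir16,Hir18} first introduces submodular functions on modular semilattices, by means of a \emph{fractional join}. It then defines $L$-convex functions through a subdivision of the oriented graph, shows that $\mu$ is $L$-convex and that local minima are global, and analyzes a descent algorithm. Each descent step is solved using a theorem of Thapper and \v{Z}ivn\'y on linear programming relaxations (see~\cite{KTZ}).

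Dvorak and Kolmogorov~\cite{DK} generalize this theory to \emph{extended modular complexes} and reach tractability in two ways. One is a new descent algorithm. The other combines the connectivity of level sets of $L$-convex functions with the classification of finite-valued constraint languages~\cite{TZ}. Both use Hirai's results on modular semilattices. Their hardness proof uses Karzanov's theorem and results of Kolmogorov and \v{Z}ivn\'y~\cite{KZ}.

\subsection{Valued Constraint Satisfaction Problems (VCSPs)}

Problem $\ZeroExt{\mu,F}$ is a VCSP, and we borrow two notions from that area. The first is the \emph{Basic Linear Programming} (BLP) relaxation; for metric costs it is the relaxation of Chekuri, Khanna, Naor and Zosin~\cite{CKNZ}. A solution $p$ of BLP consists of a probability distribution $p_i$ on $V$ for each $i$, and a distribution $p_{ij}$ on $V\times V$ with marginals $p_i,p_j$ for each $i<j$. The objective is to minimize
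\[
\cost(p)=\sum_{i}\sum_{u\in V}p_i(u)f_i(u)+\sum_{i<j}c_{ij}\sum_{u,v\in V}p_{ij}(u,v)\,\mu(u,v).
\]
A solution is \emph{integral} if all $p_i$ are point masses. Integral solutions correspond to labelings $x$ and have cost $f(x)$.

The second notion is that of a \emph{binary fractional polymorphism}. This is a random operation $g:V\times V\to V$ such that $\EE\varphi(g(x,y))\le\frac12(\varphi(x)+\varphi(y))$ for every cost function $\varphi$ of the problem and all arguments $x,y$, with $g$ applied componentwise.

\subsection{Summary of contributions}

We prove both directions of Theorem~\ref{th:main} using only two outside facts: linear programs can be solved in polynomial time~\cite{Kha}, and Max-Cut is NP-hard~\cite{GJS}.

The new ingredient is a fractional polymorphism given by the single formula~\eqref{eq:g}. When two points have a common lower bound in the oriented graph, this formula returns their meet or Hirai's fractional join~\cite{Hir16}, from which it is derived. Our observation is that the formula makes sense for \emph{every} pair of points, and that the required inequality then follows from one exchange argument and one integral. This removes the need for semilattices, subdivisions, $L$-convexity and descent. A second extremal argument replaces the general VCSP theorems of~\cite{KTZ,TZ}.

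The hardness proof is a streamlined combination of known ideas, credited in Section~\ref{sec:hard}. We do not reprove the other results of~\cite{DK}, which concern general $L$-convex functions and the number of descent steps.

Section~\ref{sec:background} collects two elementary lemmas on modular graphs. Section~\ref{sec:mid} defines random midpoints, states their properties and deduces tractability. These properties are proved in Sections~\ref{sec:proofs} and~\ref{sec:blp}, and hardness in Section~\ref{sec:hard}. Section~\ref{sec:open} lists two questions.

\section{Background on orientable modular graphs}\label{sec:background}

The facts in this section are of a standard kind; compare~\cite{Ban}, \cite[Section~2]{Hir16} and the isometric rectangles of~\cite{DK}. We include their proofs.

\myparagraph{Shortest subpaths}
A sequence $(u_0,\ldots,u_k)$ in $V$ is a \emph{shortest subpath} if $\sum_i\mu(u_{i-1},u_i)=\mu(u_0,u_k)$. By the triangle inequality, it remains one if we delete points, or insert a point of $I(u_{i-1},u_i)$ between $u_{i-1}$ and $u_i$. In particular, $z\in I(x,y)$ implies $I(x,z)\subseteq I(x,y)$. Repeated insertion shows that every point of $I(x,y)$ lies on an $x$-$y$ path in $H$ of length $\mu(x,y)$.

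\myparagraph{Rectangles}
A cyclic sequence $(a,b,c,d)$ is a \emph{rectangle} if $b,d\in I(a,c)$ and $a,c\in I(b,d)$. Its points need not be distinct.

\begin{lemma}\label{lem:rect}
Suppose that $\mu$ is modular.
\begin{itemize}
\item[\rm(a)] Opposite sides of a rectangle have the same length.
\item[\rm(b)] Let $u,v\in I(x,y)$, let $m$ be a median of $x,u,v$, and let $m'$ be a median of $y,u,v$. Then $(x,m,u,m',y)$ and $(x,m,v,m',y)$ are shortest subpaths, and $(m,u,m',v)$ is a rectangle.
\item[\rm(c)] If $(a,b,c,d)$ is a rectangle and $p\in I(a,b)$, then there is $q\in I(d,c)$ such that $(a,p,q,d)$ and $(p,b,c,q)$ are rectangles.
\item[\rm(d)] If $ab$ and $bc$ are distinct edges then $b\in I(a,c)$; hence every 4-cycle is a rectangle. Conversely, a rectangle in which two consecutive sides are edges is a 4-cycle.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Add and subtract the equations $\mu(a,b)+\mu(b,c)=\mu(a,d)+\mu(d,c)$ and $\mu(b,a)+\mu(a,d)=\mu(b,c)+\mu(c,d)$.

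(b) Insert $m$ and $m'$ into $(x,u,y)$ and into $(x,v,y)$. This gives $u,v\in I(m,m')$, while $m,m'\in I(u,v)$ by definition.

(c) Let $q$ be a median of $c,p,d$. We have $p,d\in I(a,c)$, and $a$ is a median of $a,p,d$ because $(b,p,a,d)$ is a shortest subpath. By (b), $(a,p,q,d)$ is a rectangle. Exchanging $a$ with $b$ and $c$ with $d$ gives the other one.

(d) A median of $a,b,c$ lies in $\{a,b\}\cap\{b,c\}=\{b\}$, which proves the first claim. For the converse, let $(a,b,c,d)$ be a rectangle in which $cd$ is an edge. Then $a\ne b$ by (a). For any $p\in I(a,b)$, the point $q$ from (c) equals $d$ or $c$, so $p$ equals $a$ or $b$ by (a). Thus a side opposite to an edge is an edge. If two consecutive sides are edges then all four are. The diagonals then have positive length, so the four points are distinct.
\end{proof}

\myparagraph{Heights}
The next lemma is the only place where the orientation of 4-cycles is used.

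\begin{lemma}\label{lem:height}
Suppose that $\mu$ is modular, and fix an admissible orientation. There is a function $h:V\to\mathbb R$ such that
\begin{itemize}
\item[\rm(a)] $h(v)-h(u)=\mu(u,v)$ for every edge $u\to v$; hence $|h(v)-h(u)|\le\mu(u,v)$ for all $u,v\in V$;
\item[\rm(b)] $h(a)+h(c)=h(b)+h(d)$ for every rectangle $(a,b,c,d)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Define the \emph{rise} of a path as the total length of its forward edges minus that of its backward edges. Opposite edges of a 4-cycle have the same length and direction. So the two ways around a 4-cycle from a vertex to the opposite vertex have the same rise.

Fix $r\in V$. We show by induction on $\mu(r,v)$ that all shortest $r$-$v$ paths have the same rise. Take two of them, with last edges $uv$ and $wv$. If $u=w$, apply the induction hypothesis to $u$. Otherwise $v\in I(u,w)$, so $v$ is a median of $v,u,w$. Let $m$ be a median of $r,u,w$. By Lemma~\ref{lem:rect}(b,d), $(m,u,v,w)$ is a 4-cycle. By the induction hypothesis for $u$ and $w$, we may assume that the two paths share a shortest $r$-$m$ path and then continue as $(m,u,v)$ and $(m,w,v)$. Their rises are therefore equal.

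Let $h(v)$ be this common rise. For an edge $uv$, a median of $r,u,v$ is $u$ or $v$. So $uv$ is the last edge of a shortest path from $r$ to $v$ or to $u$, and (a) follows.

(b) Use induction on the perimeter. If a side has length zero then so does the opposite side, and the claim is trivial. If all sides are edges then the rectangle is a 4-cycle, and the claim follows from (a). Otherwise, up to renaming, there is $p\in I(a,b)-\{a,b\}$. Lemma~\ref{lem:rect}(c) cuts the rectangle into two of smaller perimeter, and we add their two identities.
\end{proof}

\section{Random midpoints}\label{sec:mid}

In this section and the next, $H$ is $F$-orientable modular. We fix an admissible orientation and a function $h$ from Lemma~\ref{lem:height}. Let $\bar F=F\cup\{\{v\}\mid v\in V\}$, and let
\[
T=\bigl\{t\in(-1,1)\;\bigm|\;|h(u)-h(v)|\ne|t|\,\mu(u,v)\text{ for all distinct }u,v\in V\bigr\}.
\]
The set $T$ is symmetric about $0$ and omits only finitely many points of $(-1,1)$.

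\begin{definition}
For $\sigma\in\{-1,+1\}$, $t\in T$ and $x,y\in V$, let
\begin{equation}\label{eq:g}
g_{\sigma,t}(x,y)=\argmax_{u\in I(x,y)}\;\bigl[\sigma h(u)+t\,\mu(x,u)\bigr].
\end{equation}
The \emph{random midpoint} is the operation $g=g_{\sigma,t}$, where $\sigma\in\{-1,+1\}$ and $t\in T$ are chosen uniformly and independently.
\end{definition}

The maximizer in~\eqref{eq:g} is unique by Lemma~\ref{lem:mono} below. Note that one choice of $(\sigma,t)$ is used for all pairs $(x,y)$. On a directed path, $g$ is the maximum or the minimum, each with probability $\frac12$. On a star with unit edges directed away from the center, $g$ maps two distinct leaves to the center with probability $\frac12$, and to each of the two leaves with probability $\frac14$.

\begin{theorem}\label{th:mid}
The random midpoint has the following properties.
\begin{itemize}
\item[\rm(a)] If $U\in\bar F$ and $x,y\in U$ then $g(x,y)\in U$.
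\item[\rm(b)] $\EE\mu(g(x,y),g(x',y'))\le\frac12\bigl(\mu(x,x')+\mu(y,y')\bigr)$ for all $x,y,x',y'\in V$.
\item[\rm(c)] $\EE\mu(g(x,y),g(y,x))<\mu(x,y)$ for all distinct $x,y\in V$.
\end{itemize}
\end{theorem}

Part (c) says that (b) is strict when $(x',y')=(y,x)$ and $x\ne y$. These three properties are all that we need for the next result.

\begin{theorem}\label{th:blp}
Consider an instance of $\ZeroExt{\mu,F}$ and sets $D_1,\ldots,D_n\in\bar F\cup\{V\}$. The BLP relaxation with the additional constraints $p_i(D_i)=1$, $i\in[n]$, has an integral optimal solution.
\end{theorem}

The tractability part of Theorem~\ref{th:main} follows. Start with $D_1=\cdots=D_n=V$. For $i=1,\ldots,n$, replace $D_i$ by a singleton that leaves the optimal value of the relaxation unchanged. Such a singleton exists by Theorem~\ref{th:blp}, and we find it by trying all $|V|$ of them. At the end the singletons form an optimal labeling. The algorithm solves at most $n|V|+1$ linear programs of polynomial size, and never computes $h$ or $g$. Starting from other sets $D_i$, it also handles hard constraints $x_i\in U$ with $U\in\bar F$.

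\begin{remark}\label{rem:sym}\rm
Dvorak and Kolmogorov~\cite{DK} ask for an explicit \emph{symmetric} binary fractional polymorphism of $L$-convex functions. For the cost functions of $\ZeroExt{\mu,F}$, one is obtained by iterating $g$, in the spirit of~\cite{KTZ}. Let $G_0(x,y)=x$ and $G_{k+1}(x,y)=g_k(G_k(x,y),G_k(y,x))$, where the $g_k$ are independent copies of $g$. By induction, $G_k$ satisfies (a) and (b) for $k\ge1$. By (c) and the finiteness of $V$, $\EE\mu(G_k(x,y),G_k(y,x))$ tends to zero geometrically. So almost surely some $G_k$ is symmetric, and the sequence is constant from then on. The limit satisfies (a) and (b), and hence also~\eqref{eq:un} below. We will not use this remark.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Monotonicity}

We first show that the maximizer in~\eqref{eq:g} can only move towards $x$ when $t$ decreases or when $y$ moves towards $x$. This is the familiar exchange argument of parametric optimization on lattices~\cite{Top}. Here the two medians play the roles of meet and join, as they do in the lattice structure on $I(x,y)$ described in~\cite{CCHO}.

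\begin{lemma}\label{lem:mono}
The maximizer in~\eqref{eq:g} is unique. If $s,t\in T$, $s\le t$ and $z\in I(x,y)$, then
\[
g_{\sigma,s}(x,z)\in I\bigl(x,\,g_{\sigma,t}(x,y)\bigr).
\]
\end{lemma}
\begin{proof}
Let $u$ be any maximizer for the parameters $(\sigma,t,x,y)$, and $v$ any maximizer for $(\sigma,s,x,z)$. Both lie in $I(x,y)$. Choose medians $m,m'$ as in Lemma~\ref{lem:rect}(b). Since $(m,u,m',v)$ is a rectangle, we can define
\[
\ell=\mu(u,m')=\mu(m,v),\qquad \Delta=\sigma\bigl(h(m')-h(u)\bigr)=\sigma\bigl(h(v)-h(m)\bigr).
\]
Moreover, $\mu(x,m')=\mu(x,u)+\ell$ and $\mu(x,v)=\mu(x,m)+\ell$.

Comparing $u$ with $m'\in I(x,y)$ gives $\Delta+t\ell\le0$. Comparing $v$ with $m\in I(x,v)\subseteq I(x,z)$ gives $\Delta+s\ell\ge0$. As $s\le t$, we get $\Delta+t\ell=0$, and so $|h(v)-h(m)|=|t|\,\mu(m,v)$. By the definition of $T$, this forces $v=m\in I(x,u)$.

In particular, for $s=t$ and $z=y$, any two maximizers $u,v$ satisfy $v\in I(x,u)$ and $u\in I(x,v)$. Thus they are equal.
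\end{proof}

\subsection{Two averages}

Since $\mu(y,u)=\mu(x,y)-\mu(x,u)$ for $u\in I(x,y)$, we have
\begin{equation}\label{eq:swap}
g_{\sigma,t}(y,x)=g_{\sigma,-t}(x,y).
\end{equation}

\begin{lemma}\label{lem:avg}
For all $x,y\in V$,
\begin{align}
\EE\mu(x,g(x,y))&=\tfrac12\,\mu(x,y),\label{eq:half}\\
\EE\mu(g(x,y),g(y,x))&=\mu(x,y)-\Bigl(\max_{I(x,y)}h-\min_{I(x,y)}h\Bigr).\label{eq:shrink}
\end{align}
\end{lemma}
\begin{proof}
For $t\in[-1,1]$ let $M_\sigma(t)=\max_{u\in I(x,y)}[\sigma h(u)+t\,\mu(x,u)]$. This function is continuous and piecewise linear, and at $t\in T$ its derivative is
\[
M'_\sigma(t)=\mu(x,g_{\sigma,t}(x,y)).
\]
Since $h$ is $1$-Lipschitz, the maximum is attained at $u=x$ when $t=-1$, and at $u=y$ when $t=1$. Thus
\[
M_\sigma(-1)=\sigma h(x),\qquad M_\sigma(1)=\sigma h(y)+\mu(x,y).
\]
The heights cancel when we sum over $\sigma$, and so
\[
\EE\mu(x,g(x,y))=\frac14\sum_\sigma\int_{-1}^1M'_\sigma(t)\,dt=\frac14\sum_\sigma\bigl[M_\sigma(1)-M_\sigma(-1)\bigr]=\frac12\,\mu(x,y).
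\]
By~\eqref{eq:swap} and Lemma~\ref{lem:mono}, the distance between $g_{\sigma,t}(x,y)$ and $g_{\sigma,t}(y,x)$ equals $M'_\sigma(|t|)-M'_\sigma(-|t|)$. Therefore
\[
\EE\mu(g(x,y),g(y,x))=\frac12\sum_\sigma\bigl[M_\sigma(1)+M_\sigma(-1)-2M_\sigma(0)\bigr]=\mu(x,y)-M_{+1}(0)-M_{-1}(0),
\]
which is~\eqref{eq:shrink}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:mid}}

\myparagraph{(a)}
Clearly $g(x,x)=x$. Let $\{a,b\}\in F$ with $a\to b$. Every $u\in I(a,b)$ lies on a directed shortest $a$-$b$ path, so $h(u)=h(a)+\mu(a,u)$. Hence $g_{\sigma,t}(a,b)$ maximizes $(\sigma+t)\mu(a,u)$ over $I(a,b)$. As $\sigma+t\ne0$, it equals $a$ or $b$. By~\eqref{eq:swap}, the same holds for $g_{\sigma,t}(b,a)$.

\myparagraph{(b)}
Suppose that $z\in I(x,y)$. Then $g(x,z)\in I(x,g(x,y))$ by Lemma~\ref{lem:mono}, so~\eqref{eq:half} gives
\[
\EE\mu(g(x,y),g(x,z))=\EE\mu(x,g(x,y))-\EE\mu(x,g(x,z))=\tfrac12\mu(x,y)-\tfrac12\mu(x,z)=\tfrac12\mu(y,z).
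\]
For arbitrary $y,y'$, let $z$ be a median of $x,y,y'$. Applying the last identity twice, we obtain
\[
\EE\mu(g(x,y),g(x,y'))\le\tfrac12\mu(y,z)+\tfrac12\mu(z,y')=\tfrac12\mu(y,y').
\]
By~\eqref{eq:swap} and the symmetry $t\mapsto-t$, the same bound holds in the first argument:
\[
\EE\mu(g(x,y'),g(x',y'))\le\tfrac12\mu(x,x').
\]
Add the two bounds and use the triangle inequality.

\myparagraph{(c)}
If $x\ne y$ then $I(x,y)$ contains an edge, so $h$ is not constant on it. Now apply~\eqref{eq:shrink}.\qed

\section{VCSP proofs}

\subsection{Proof of Theorem~\ref{th:blp}}\label{sec:blp}

We apply $g$ to an optimal solution, as in~\cite{KTZ}, and show that this makes the solution more concentrated unless it is already integral. Since $V$ is finite, $g$ takes finitely many values; we discard those of probability zero.

Let $U\in\bar F$, and let $x',y'$ be points of $U$ nearest to $x,y$ respectively. Theorem~\ref{th:mid}(a,b) gives
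\begin{equation}\label{eq:un}
\EE\mu(g(x,y),U)\le\EE\mu(g(x,y),g(x',y'))\le\tfrac12\bigl(\mu(x,U)+\mu(y,U)\bigr).
\end{equation}

For a distribution $q$ on $V$ or on $V\times V$ and a fixed operation $g$, let $q^g$ be the distribution of $g(X,Y)$, where $X,Y$ are independent samples from $q$ and $g$ acts componentwise. If $p$ is a feasible solution, then so is $p^g=(p_i^g,p_{ij}^g)$. Indeed, $p_{ij}^g$ has marginals $p_i^g,p_j^g$, and $p_i^g(D_i)=1$ by Theorem~\ref{th:mid}(a). By~\eqref{eq:un} and Theorem~\ref{th:mid}(b), $\EE\cost(p^g)\le\cost(p)$. Consequently, if $p$ is optimal then $p^g$ is optimal for every value of $g$.

Define the \emph{spread} of a distribution $q$ on $V$ by $S(q)=\sum_{u,v}q(u)q(v)\mu(u,v)$. Let $X,Y,X',Y'$ be samples from $q$, independent of each other and of $g$. Applying Theorem~\ref{th:mid}(b) to each outcome of these samples, we get
\[
\EE S(q^g)=\EE\mu\bigl(g(X,Y),g(X',Y')\bigr)\le\tfrac12\,\EE\bigl[\mu(X,X')+\mu(Y,Y')\bigr]=S(q).
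\]
If the support of $q$ contains distinct points $a,b$, then the outcome $(X,Y,X',Y')=(a,b,b,a)$ has positive probability. The inequality is then strict by Theorem~\ref{th:mid}(c).

The optimal solutions form a nonempty compact set, so we can choose an optimal $p$ minimizing $\sum_iS(p_i)$. If some $p_i$ were not a point mass, then for some value of $g$ the optimal solution $p^g$ would have smaller total spread. Hence $p$ is integral.\qed

\subsection{Proof of the hardness direction of Theorem~\ref{th:main}}\label{sec:hard}

We use the graph of pairs of Kolmogorov and \v{Z}ivn\'y~\cite{KZ}, which was applied to modular metrics in~\cite{DK}; Lemma~\ref{lem:nonorient} is the argument of~\cite{DK}. Lemma~\ref{lem:nonmod} puts into the same framework Karzanov's idea~\cite{Kar98,Kar04} of taking a smallest triple without a median (see also~\cite{HM}).

Call an ordered pair $p=(a,b)$ of distinct points \emph{conservative} if some function of the form~\eqref{eq:unary} has exactly $a$ and $b$ as its minimizers. We call such a function a \emph{selector} for $p$, and write $\bar p=(b,a)$. Pairs in $F$ are conservative. So are edges, with selector $\mu(\cdot,a)+\mu(\cdot,b)$. For $p=(a,b)$ and $q=(c,d)$ put
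\[
\kappa(p,q)=\mu(a,d)+\mu(b,c)-\mu(a,c)-\mu(b,d).
\]
Let $\mathcal G$ be the graph on the conservative pairs in which $p,q$ are adjacent when $\kappa(p,q)>0$. Since $\kappa(p,q)=\kappa(q,p)=\kappa(\bar p,\bar q)$, this graph is undirected and $p\mapsto\bar p$ is an automorphism of it. Call a walk in $\mathcal G$ \emph{reversing} if it leads from some $p$ to $\bar p$.

\begin{lemma}\label{lem:maxcut}
If $\mathcal G$ has a reversing walk then $\ZeroExt{\mu,F}$ is NP-hard.
\end{lemma}
\begin{proof}
Encode a variable restricted to a pair $p=(a,b)$ by a bit $\xi$, with $\xi=0$ for $a$ and $\xi=1$ for $b$. The terms $\mu(\cdot,a)$ and $\mu(\cdot,b)$ become positive multiples of $\xi$ and $1-\xi$. So every linear function of $\xi$ is available as a unary term, up to an additive constant. If a second variable is restricted to $q$ and encoded by $\eta$, then the distance between the two variables equals
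\[
\tfrac12\kappa(p,q)\,[\xi\ne\eta]+\alpha\xi+\beta\eta+\gamma
\]
for some rational constants $\alpha,\beta,\gamma$. When $\kappa(p,q)>0$, we can therefore build the term $[\xi\ne\eta]$, up to a constant, using nonnegative weights.

Let $(p_0,\ldots,p_k)$ be a walk with $p_k=\bar p_0$, and let $G$ be an instance of Max-Cut. For each vertex $v$ of $G$ take a variable $x_v$ restricted to $p_0$. For each edge $vw$ let $z_0=x_v$ and $z_k=x_w$, and take new variables $z_1,\ldots,z_{k-1}$ restricted to $p_1,\ldots,p_{k-1}$. Let $\xi_l$ be the encoding of $z_l$ with respect to $p_l$, and add the terms $\sum_{l=1}^k[\xi_{l-1}\ne\xi_l]$. Their minimum over the new variables is $[\xi_0\ne\xi_k]$, which equals $[x_v=x_w]$ because $p_k=\bar p_0$. Up to a known constant, the optimum is thus the least number of edges left uncut by a bipartition of $G$.

It remains to enforce the restrictions. On unrestricted labelings, the terms built so far vary by at most $O(|E(G)|)$, where the constant depends only on $\mu$ and the walk. So it suffices to add a selector for each variable, multiplied by a large enough weight of order $|E(G)|$.
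\end{proof}

\begin{lemma}\label{lem:nonmod}
If $\mu$ is not modular then $\mathcal G$ has a reversing walk.
\end{lemma}
\begin{proof}
Among the triples without a median, choose $a,b,c$ of minimum perimeter. None of these points lies in the interval between the other two, since it would be a median.

First, $I(a,b)\cap I(a,c)=\{a\}$. Indeed, for any other point $a'$ of this set, the triple $a',b,c$ would have smaller perimeter. It would then have a median, which would also be a median of $a,b,c$.

Next, every $v\in I(a,b)$ satisfies
\begin{equation}\label{eq:tent}
\mu(v,c)=\min\{\mu(v,a)+\mu(a,c),\;\mu(v,b)+\mu(b,c)\}.
\end{equation}
To see this, suppose that $\mu(v,c)<\mu(v,b)+\mu(b,c)$. Then the triple $a,v,c$ has smaller perimeter than $a,b,c$, so it has a median. This median lies in $I(a,v)\cap I(a,c)=\{a\}$, and therefore $a\in I(v,c)$.

We now show that $(a,b)$ is conservative. By symmetry, assume that $\mu(a,c)\ge\mu(b,c)$. Put $\lambda=(\mu(a,c)-\mu(b,c))/\mu(a,b)$; then $0\le\lambda<1$ since $b\notin I(a,c)$. For $v\in I(a,b)$, equation~\eqref{eq:tent} gives
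\[
\mu(v,c)+\lambda\mu(v,a)=\mu(a,c)+\min\{(1+\lambda)\mu(v,a),\;(1-\lambda)\mu(v,b)\}.
\]
On $I(a,b)$ this function is minimized exactly at $a$ and $b$. Adding a large multiple of $\mu(v,a)+\mu(v,b)$ turns it into a selector.

By symmetry, all pairs within $\{a,b,c\}$ are conservative. Consider the sequence
\[
(a,b),\quad(a,c),\quad(b,c),\quad(b,a).
\]
The three consecutive values of $\kappa$ are the slacks in the three triangle inequalities for $a,b,c$; for example, $\kappa((a,b),(a,c))=\mu(b,a)+\mu(a,c)-\mu(b,c)$. All three are positive, so this is a reversing walk.
\end{proof}

\begin{lemma}\label{lem:nonorient}
If $\mu$ is modular and $\mathcal G$ has no reversing walk, then $(H,F)$ has an admissible orientation.
\end{lemma}
\begin{proof}
The automorphism $p\mapsto\bar p$ fixes no connected component of $\mathcal G$, so it matches the components in twos. Choose one component from each matched couple. Orient an edge or a member $\{a,b\}$ of $F$ as $a\to b$ if $(a,b)$ lies in a chosen component.

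A 4-cycle $(a,b,c,d)$ is a rectangle by Lemma~\ref{lem:rect}(d), so $\kappa((a,b),(d,c))=2\mu(a,b)>0$. Hence $a\to b$ implies $d\to c$. Similarly, suppose that $\{c,d\}\in F$ and a shortest $c$-$d$ path traverses an edge from $a$ to $b$. Then $\kappa((a,b),(c,d))=2\mu(a,b)>0$, so $c\to d$ implies $a\to b$.
\end{proof}

If $H$ is not $F$-orientable modular, then $\mathcal G$ has a reversing walk by Lemma~\ref{lem:nonmod} or Lemma~\ref{lem:nonorient}. Lemma~\ref{lem:maxcut} then shows that $\ZeroExt{\mu,F}$ is NP-hard. This completes the proof of Theorem~\ref{th:main}.

\section{Open questions}\label{sec:open}

\begin{itemize}
\item The proof of Theorem~\ref{th:blp} does not use that the members of $F$ are pairs. It applies to any family $F\subseteq2^V$ whose members are closed under all operations $g_{\sigma,t}$, for one orientation of a modular graph $H$ that satisfies the 4-cycle condition. Is $\ZeroExt{\mu,F}$ NP-hard in all remaining cases?
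\item Is the random midpoint a fractional polymorphism of every $L$-convex function on an extended modular complex? If so, the construction in Remark~\ref{rem:sym} would answer the question of~\cite{DK} in full.
\end{itemize}

\end{document}
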